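\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pt}[1]{\textbf{(#1).}}

\title[Automatic continuity by the pigeonhole principle]{Automatic continuity
and unique Polish topologies on monoids and clones by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
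We give short, self-contained proofs of the theorems of Elliott, Jonu\v{s}as,
Mesyan, Mitchell, Morayne, and P\'eresse on automatic continuity and unique
Polish topologies for monoids and clones. The original proofs transfer automatic
continuity from the infinite symmetric group and the homeomorphism group of the
Cantor set. We instead factorise a convergent sequence explicitly, in a way
indexed by pairs of branches of the binary tree, and apply the pigeonhole
principle to a countable basis. No automatic continuity theorem is quoted, and
Baire category is not used. The same argument proves automatic continuity for
the symmetric group itself, and for the monoid of continuous self-maps of the
Hilbert cube, a case that had been left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem and earlier work}

A \emph{semigroup topology} is one that makes multiplication jointly continuous.
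We say that a topological semigroup $S$ has \emph{automatic continuity} if all
homomorphisms from $S$ to second countable topological semigroups are
continuous; no separation axiom is imposed. In that case, every second countable
semigroup topology on $S$ is contained in the given one.

Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{E6}
established automatic continuity, and the uniqueness of a Polish topology, for
several classical monoids and clones. Our purpose is to give an elementary proof
of their results, which we collect in one theorem. The objects in it, and their
natural topologies, are defined in Sections~\ref{prelim} and~\ref{clones}.

\begin{theorem}\label{main}
Give each monoid and clone below its natural topology, and let $Q=[0,1]^\N$.
\begin{enumerate}[\rm (i)]
\item The monoids $\N^\N$, $P_\N$, $B_\N$, $I_\N$, $\Inj(\N)$, $C(2^\N)$, and
$C(Q)$ have automatic continuity.
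\item On each of $\N^\N$, $P_\N$, $C(2^\N)$, and $C(Q)$, the natural topology is
the only $T_1$ second countable semigroup topology, and hence the only Polish
one. The same holds for $I_\N$ among inverse semigroup topologies. There is no
$T_1$ second countable semigroup topology on $B_\N$.
\item The clones $\mathscr O_\N$, $\Pol(2^\N)$, $\Pol(B_\infty)$, and
$\mathscr H_\N$ have automatic continuity. On each of the first three, the
natural topology is the only $T_1$ second countable clone topology, and hence
the only Polish one.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{split}--\ref{clones}. It is
slightly stronger than its counterpart in~\cite{E6}. Automatic continuity of
$C(Q)$ is marked as unknown there, and again in the recent table of Bardyla and
Elliott~\cite{BE}. Also, some of the uniqueness statements in~\cite{E6} assume
that the topology is Hausdorff or Polish. The two summary tables of~\cite{E6}
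further describe some Zariski and Markov topologies and count Polish topologies.
Those entries are independent of automatic continuity, and we prove them in
Section~\ref{rest}, so that every assertion in the two tables is covered. We do
not treat the other topics of~\cite{E6}, such as its embedding theorems.

The proofs in~\cite{E6} begin with two theorems about groups. Kechris and
Rosendal~\cite{KR} proved automatic continuity for $\Sym(\N)$ using ample
generics, and Rosendal and Solecki~\cite{RS} proved it for the homeomorphism
group of $2^\N$. These theorems are carried over to each monoid by verifying a
condition called property~\textbf{X}. For $C(2^\N)$ and $C(Q)$ this verification
needs controlled extensions of homeomorphisms, and uniqueness for $C(Q)$ also
needs the continuity of Borel homomorphisms between Polish groups. Uniqueness of
the Polish topology on $\N^\N$ first appeared in~\cite{MMP}, where it also rests
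on~\cite{KR}. For later developments of the transfer method see~\cite{El} and
the survey~\cite{MP}. The method of~\cite{BE} does not need a large group of
units, but it uses Baire category and applies to Borel homomorphisms.

Our argument is as follows. Given $s_n\to s$, we write down elements $a_x$ and
$b_x$, for $x\in2^\N$, such that $a_xb_x=s$, while $a_xb_y$ is one of the $s_n$
whenever $x\ne y$. A countable basis cannot distinguish all the pairs
$(a_x,b_x)$, and so every neighbourhood of the image of $s$ contains the image
of some $s_n$. This settles $\N^\N$, $P_\N$, $B_\N$, $C(2^\N)$, and $C(Q)$ in a
few lines each, without reference to a group. The monoids $I_\N$ and $\Inj(\N)$
do need the theorem for $\Sym(\N)$, which we prove in the same way with five
factors in place of two.

Several ingredients are borrowed. The counting step is the fooling set argument
of communication complexity~\cite{KN}. Continuum many group elements indexed by
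$2^\N$ are played against a countability hypothesis in~\cite{HHLS,KR}, where
they are built using generic automorphisms. Almost disjoint families, and
permutations fixing an infinite set, are used in~\cite{DNT,RS}.
Lemma~\ref{commutator} combines the familiar commutator with a shift (as
in~\cite{An}) with Bennett's device of computing and then
uncomputing~\cite{Be}. The reductions of $I_\N$, $\Inj(\N)$, and the clones to
smaller monoids are explicit forms of the reductions in~\cite{E6}, and our
proofs that a $T_1$ topology contains the natural one follow~\cite{MMP,E6}. The
contribution here is the factorisations, which we have not seen used for
automatic continuity before.

\subsection{Preliminaries}\label{prelim}

As in~\cite{E6}, maps act on the right, so $fg$ means $f$ followed by $g$. A
topology is \emph{semitopological} if all left and right translations are
continuous. An \emph{inverse semigroup topology} is a semigroup topology with
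continuous inversion. The monoids and their \emph{natural topologies} are as
follows.
\begin{itemize}
\item $\N^\N$ and its group of units $\Sym(\N)$ have the pointwise topology.
\item $B_\N$ consists of the binary relations on $\N$. Its topology is generated
by the sets $U_{i,j}=\{f:(i,j)\in f\}$.
\item $P_\N$ consists of the partial maps. Its topology is generated by the sets
$U_{i,j}$ and $\{f:i\notin\dom f\}$.
\item $I_\N$ consists of the injective partial maps. Its topology is generated
by the sets $U_{i,j}$, $\{f:i\notin\dom f\}$, and $\{f:j\notin\im f\}$.
\item $\Inj(\N)$ consists of the injective total maps. Its topology is generated
by the one inherited from $I_\N$ and the fibres of the \emph{defect}
$\delta(f)=|\N\setminus\im f|$. Note that $\delta(fg)=\delta(f)+\delta(g)$.
\item For $X=2^\N$ or $X=Q$, the monoid $C(X)$ of continuous self-maps has the
compact-open topology, which is the topology of uniform convergence.
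\end{itemize}
All of these are second countable semigroup topologies. It is standard that
$\N^\N$ and $C(X)$ are Polish~\cite{Ke}. Treating ``undefined'' as an extra
fixed point makes $P_\N$ a closed submonoid of a full transformation monoid, and
$f\mapsto(f,f^{-1})$ makes $I_\N$ a closed subspace of $P_\N\times P_\N$. So
these two are Polish as well, and inversion is continuous on $I_\N$.

We will often use the following remark: \emph{a continuous map with finite image
in a $T_1$ space has clopen fibres.}

\section{Split sequences}\label{split}

We write a convergent sequence, together with a designated limit $s_\infty$, as
$(s_n)_{n\le\infty}$. Subsequences always retain the term $s_\infty$.

Let $2^{<\N}$ be the set of finite binary words, let $|t|$ be the length of a
word $t$, and let $x|k=(x_0,\dots,x_{k-1})$ for $x\in2^\N$. If $t$ is a finite
or infinite binary word and $y\in2^\N$, then $\Delta(t,y)$ denotes the least $i$
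with $t_i\ne y_i$, or $\infty$ if there is no such $i$. Thus
\begin{equation}\label{delta}
\Delta(x|k,y)=\begin{cases}
\infty&\text{if }k\le\Delta(x,y),\\
\Delta(x,y)&\text{if }k>\Delta(x,y).
\end{cases}
\end{equation}

A sequence $(s_n)_{n\le\infty}$ in a monoid $S$ is \emph{$r$-split} if there are
elements $a^i_x,b^i_x\in S$, for $1\le i\le r$ and $x\in2^\N$, such that
\[
s_{\Delta(x,y)}=a^1_x\,b^1_y\cdots a^r_x\,b^r_y\qquad\text{for all }x,y\in2^\N.
\]
It is \emph{split} if it is $r$-split for some $r$. Termwise products of split
sequences are split, and so are their translates by a fixed element.

\begin{lem}\label{key}
Let $S$ be a first countable topological monoid.
\begin{enumerate}[\rm (i)]
\item If every convergent sequence in $S$ has a split subsequence, then $S$ has
automatic continuity.
\item If every convergent sequence in $S$ has a $1$-split subsequence, then even
homomorphisms from $S$ to second countable semitopological semigroups are
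continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a homomorphism $\phi:S\to T$ is discontinuous, and fix a countable
basis of $T$. There are a sequence $s_n\to s_\infty$ and an open set
$W\ni(s_\infty)\phi$ such that $(s_n)\phi\notin W$ for every finite $n$. We may
assume that the sequence is split, and $1$-split in case (ii).

\pt{i} For each $x\in2^\N$ we have $a^1_xb^1_x\cdots a^r_xb^r_x=s_\infty$. So we
can choose basic open sets $U^i\ni(a^i_x)\phi$ and $V^i\ni(b^i_x)\phi$ with
$U^1V^1\cdots U^rV^r\subseteq W$. There are only countably many tuples of basic
open sets, so some $x\ne y$ receive the same tuple. Then
\[
(s_{\Delta(x,y)})\phi=(a^1_x)\phi\,(b^1_y)\phi\cdots(a^r_x)\phi\,(b^r_y)\phi\in W.
\]
This is a contradiction, because $\Delta(x,y)$ is finite.

\pt{ii} For each $x$, choose a basic open set $U\ni(a^1_x)\phi$ with
$U\cdot(b^1_x)\phi\subseteq W$. Some $x\ne y$ receive the same $U$, and again
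$(s_{\Delta(x,y)})\phi\in U\cdot(b^1_y)\phi\subseteq W$.
\end{proof}

\section{Classical monoids}\label{classical}

We fix a bijection between $2^{<\N}$ and $\N$, and use it to regard words as
natural numbers when convenient.

\subsection{The full and partial transformation monoids}

\begin{theorem}\label{full}
Let $S$ be $\N^\N$ or $P_\N$. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every homomorphism from $S$ to a second countable semitopological
semigroup is continuous;
\item every $T_1$ semitopological topology on $S$ contains the natural topology.
\end{enumerate}
Hence the natural topology is the only $T_1$ second countable semitopological
topology on $S$.
\end{theorem}

\begin{proof}
\pt{i} Let $s_n\to s_\infty$. Passing to a subsequence, assume that $s_n$ and
$s_\infty$ have the same restriction to $\{0,\dots,n\}$. Define $a_x,b_y\in S$
by
\[
(k)a_x=x|k,\qquad (t)b_y=(|t|)s_{\Delta(t,y)}\qquad(k\in\N,\ t\in2^{<\N}),
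\]
where $(t)b_y$ is undefined if the right-hand side is. Put $n=\Delta(x,y)$.
By~\eqref{delta}, $a_xb_y$ agrees with $s_\infty$ at each $k\le n$ and with
$s_n$ at each $k>n$. Hence $a_xb_y=s_n$, and Lemma~\ref{key}(ii) applies.

\pt{ii} Let $c_i$ be the constant map with value $i$, and let $g_j\in\N^\N$ be
the indicator function of $\{j\}$. The continuous map $f\mapsto c_ifg_j$ takes
at most three values. The preimage of $c_1$ is $U_{i,j}$, and the preimage of
the empty map is $\{f:i\notin\dom f\}$. So both sets are open.
\end{proof}

\subsection{The full binary relation monoid}

\begin{theorem}\label{rel}
Every homomorphism from $B_\N$ to a second countable semitopological semigroup
is continuous. Hence $B_\N$ has no $T_1$ second countable semitopological
topology.
\end{theorem}

\begin{proof}
List $\N\times\N$ as $(i_k,j_k)_{k\in\N}$, with each pair occurring infinitely
often. Let $s_n\to s_\infty$. Passing to a subsequence, assume that $s_n$
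contains every pair $(i_k,j_k)\in s_\infty$ with $k\le n$. Put
\[
a_x=\{(i_k,x|k):k\in\N\},\qquad
b_y=\{(t,j_{|t|}):t\in2^{<\N},\ (i_{|t|},j_{|t|})\in s_{\Delta(t,y)}\}.
\]
Then $a_xb_y$ consists of the pairs $(i_k,j_k)$ for those $k$ with
$(i_k,j_k)\in s_{\Delta(x|k,y)}$. If $x=y$, this is $s_\infty$. If
$n=\Delta(x,y)$ is finite, then the indices $k>n$ contribute exactly $s_n$, and
the indices $k\le n$ contribute a subset of $s_n$. So
$a_xb_y=s_{\Delta(x,y)}$, and Lemma~\ref{key}(ii) applies. Finally, the natural
topology is not $T_1$, as the only neighbourhood of the empty relation is
$B_\N$. So no coarser topology is $T_1$.
\end{proof}

\subsection{The symmetric group}

We first split those sequences of permutations that leave some room to work in.

\begin{lem}\label{commutator}
Let $p_0,p_1,\dots$ be distinct points of $\N$ that omit infinitely many points.
Suppose that $s_n\in\Sym(\N)$ moves only points $p_k$ with $k>n$, and that
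$s_\infty=1$. Then $(s_n)_{n\le\infty}$ is split.
\end{lem}

\begin{proof}
Define $\bar s_n\in\Sym(\N)$ by $(p_k)s_n=p_{(k)\bar s_n}$, so that $\bar s_n$
fixes $0,\dots,n$. Let $D$ be the union of the lines $L_n=\{n\}\times\Z$, for
$n\in\N$, with all the points $(n,0)$ identified to a single point $o$. Let
$\sigma_n\in\Sym(D)$ shift $L_n$ by $(n,i)\mapsto(n,i+1)$ and fix all other
points, and let $\sigma_\infty=1$. Put $h_d=\bar s_n$ if $d=(n,i)$ with $i>0$,
and $h_d=1$ for all other $d\in D$.

Relabel the set being permuted as the disjoint union
\[
\Omega=(\N\times D)\sqcup(2^{<\N}\times D),\qquad\text{with }p_k=(k,o).
\]
Define three permutations of $\Omega$, each fixing the points not mentioned:
\[
a_x:(k,d)\leftrightarrow(x|k,d),\qquad
b_y:(t,d)\mapsto(t,(d)\sigma_{\Delta(t,y)}),\qquad
c:(k,d)\mapsto((k)h_d,d).
\]
Here $k\in\N$, $t\in2^{<\N}$, and $d\in D$. Put $u=a_xb_ya_x$ and
$n=\Delta(x,y)$. We claim that $ucu^{-1}c^{-1}=s_n$.

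By~\eqref{delta}, $u$ fixes $(k,d)$ if $k\le n$, and sends it to
$(k,(d)\sigma_n)$ if $k>n$. If $n=\infty$, then $u$ and $c$ have disjoint
supports, and the claim holds. Suppose that $n$ is finite, and put
$R=\{k\in\N:k>n\}\times L_n$. For $d\in L_n$, the permutation $h_d$ fixes
$0,\dots,n$. Hence the three sets $R$, $(\N\times D)\setminus R$, and
$2^{<\N}\times D$ are invariant under both $u$ and $c$. On the second set $u$ is
trivial, and on the third $c$ is trivial. On $R$,
\[
(k,d)\,ucu^{-1}c^{-1}=\bigl((k)h_{(d)\sigma_n}h_d^{-1},\,d\bigr).
\]
The permutation $h_{(d)\sigma_n}h_d^{-1}$ is $\bar s_n$ for $d=o$, and is
trivial for all other $d\in L_n$. This proves the claim. Therefore
\[
s_{\Delta(x,y)}=a_x\cdot b_y\cdot(a_xca_x)\cdot b_y^{-1}\cdot(a_xc^{-1}),
\]
and the sequence is $3$-split.
\end{proof}

\begin{theorem}[cf.~\cite{KR}]\label{sym}
The group $\Sym(\N)$ has automatic continuity.
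\end{theorem}

\begin{proof}
By Lemma~\ref{key}(i) and translation, it suffices to find a split subsequence
of a sequence $s_n\to s_\infty=1$. Each point is moved by only finitely many
$s_n$. So the sets $O_k=\{(k)s_n:n\le\infty\}$ are finite, and each point lies
in only finitely many of them. We can therefore choose disjoint infinite sets
$A,B\subseteq\N$ such that the sets $O_k$, for $k\in A\cup B$, are pairwise
disjoint.

Let $g_n$ be the product of the disjoint transpositions $(k\ \ (k)s_n)$, over
those $k\in A$ that $s_n$ moves. It moves only points that $s_n$ moves, so
$g_n\to1$ and $s_ng_n\to1$. Moreover, $g_n$ fixes $B$ pointwise and $s_ng_n$
fixes $A$ pointwise. Enumerate $\N\setminus B$ and $\N\setminus A$. Along a
sufficiently sparse common subsequence, both $(g_n)$ and $(s_ng_n)$ satisfy the
hypothesis of Lemma~\ref{commutator}. Hence $s_n=(s_ng_n)g_n$ is split along
this subsequence.
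\end{proof}

\subsection{The symmetric inverse monoid and injective transformations}

\begin{theorem}\label{inv}
The following hold:
\begin{enumerate}[\rm (i)]
\item $I_\N$ has automatic continuity;
\item the natural topology is the only $T_1$ second countable inverse semigroup
topology on $I_\N$;
\item $\Inj(\N)$ has automatic continuity.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (iii), let $\phi$ be a homomorphism to a second countable topological
semigroup. Its restriction to $\Sym(\N)$ is continuous by Theorem~\ref{sym}.

\pt{i} For $f\in I_\N$, let $\hat f\in\Sym(\N)$ exchange $2i$ and $2j+1$ for
every $(i,j)\in f$, and fix all other points. Each value of $\hat f$ is a
locally constant function of $f$, so $f\mapsto\hat f$ is continuous. With
$a=\{(i,2i):i\in\N\}$ and $b=\{(2j+1,j):j\in\N\}$, we have $f=a\hat fb$. Hence
$(f)\phi=(a)\phi\,(\hat f)\phi\,(b)\phi$ depends continuously on $f$.

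\pt{ii} Let $1_i=\{(i,i)\}$. In a $T_1$ inverse semigroup topology, the maps
sending $f$ to $1_if1_j$, to $1_iff^{-1}$, and to $1_jf^{-1}f$ are continuous
and two-valued. So $U_{i,j}$, $\{f:i\notin\dom f\}$, and $\{f:j\notin\im f\}$
are open. Part (i) gives the reverse inclusion of topologies.

\pt{iii} Let $f_n\to f$ in $\Inj(\N)$. We may assume that
$\delta(f_n)=\delta(f)$ for all $n$. Let $g_n\in\Sym(\N)$ send $(i)f$ to
$(i)f_n$ for every $i$, and map $\N\setminus\im f$ onto $\N\setminus\im f_n$ in
increasing order. For each $j$, the sets $\im f_n$ and $\im f$ eventually agree
on $\{0,\dots,j\}$. Together with pointwise convergence, this gives $g_n\to1$.
Since $f_n=fg_n$, we obtain $(f_n)\phi=(f)\phi\,(g_n)\phi\to(f)\phi$.
\end{proof}

\section{Monoids of continuous functions}\label{continuous}

The Cantor set and the Hilbert cube can be handled together. Each contains
$2^\N$ as a closed subspace, and each is homeomorphic to its own square.

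\begin{theorem}\label{cx}
Let $X$ be $2^\N$ or $Q$. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every homomorphism from $C(X)$ to a second countable semitopological
semigroup is continuous;
\item the compact-open topology is the only $T_1$ second countable semigroup
topology on $C(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\pt{i} Let $s_n\to s_\infty$ uniformly, and view $\N\cup\{\infty\}$ as the
one-point compactification of $\N$. The maps $(p,n)\mapsto(p)s_n$ and
$z\mapsto\Delta(z,y)$ are continuous. So the formulas
\[
(p)a_x=(p,x),\qquad (p,z)b_y=(p)s_{\Delta(z,y)}
\]
define continuous maps $a_x:X\to X\times X$ and $b_y:X\times2^\N\to X$. If
$X=Q$, extend $b_y$ to $X\times X$ by applying the Tietze extension theorem in
each coordinate. After identifying $X\times X$ with $X$, we have
$a_x,b_y\in C(X)$ and $a_xb_y=s_{\Delta(x,y)}$. Now apply Lemma~\ref{key}(ii).

\pt{ii} Let $\T$ be such a topology. By (i), it is contained in the compact-open
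topology. In particular, the map sending $p\in X$ to the constant function $c_p$
is continuous with respect to $\T$.

Let $U\subseteq X$ be open, and choose $g\in C(X)$ such that $(p)g\ne\mathbf0$
exactly when $p\in U$, where $\mathbf0=(0,0,\dots)$. For $X=Q$, use a distance
function. For $X=2^\N$, write $U$ as a countable union of clopen sets and take
their indicator functions as the coordinates of $g$. Then
\[
\{(p,f):(p)f\in U\}=\{(p,f):c_pfg\ne c_{\mathbf0}\}
\]
is open in $X\times(C(X),\T)$. By the tube lemma,
$\{f:(K)f\subseteq U\}\in\T$ for every compact $K\subseteq X$.
\end{proof}

Let $B_\infty$ be the countable atomless Boolean algebra, which is unique up to
isomorphism. By Stone duality, $\End(B_\infty)$ is anti-isomorphic to
$C(2^\N)$; see~\cite{GH}.

\begin{cor}\label{bool}
The pointwise topology is the only $T_1$ second countable semigroup topology on
$\End(B_\infty)$, and it has automatic continuity.
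\end{cor}

\begin{proof}
Both parts of Theorem~\ref{cx} are preserved by reversing multiplication. The
pointwise topology is a $T_1$ second countable semigroup topology, so it is the
one that corresponds to the compact-open topology.
\end{proof}

\section{Clones}\label{clones}

A \emph{clone} $\mathscr C$ on $X$ is a set of operations $X^m\to X$, for
$m\ge1$, that contains the projections and is closed under composition. We write
$\mathscr C^{(m)}$ for its $m$-ary part, and $(f_1,\dots,f_m)\circ g$ for the
result of substituting $f_1,\dots,f_m$ into $g$. Following~\cite{BPP}, a
\emph{clone topology} is a topological sum of topologies on the sets
$\mathscr C^{(m)}$ for which composition is continuous. Clone homomorphisms
preserve arities, projections, and composition. \emph{Automatic continuity} now
refers to clone homomorphisms into second countable topological clones.

\subsection{The full clone and the polymorphism clones}

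The clone $\mathscr O_\N$ consists of all operations on $\N$, the clone
$\Pol(2^\N)$ of all continuous operations on $2^\N$, and the clone
$\Pol(B_\infty)$ of all homomorphisms $B_\infty^m\to B_\infty$. Their natural
topologies are the pointwise, compact-open, and pointwise topologies,
respectively. All three are Polish clone topologies.

\begin{theorem}\label{clone}
Each of $\mathscr O_\N$, $\Pol(2^\N)$, and $\Pol(B_\infty)$ has automatic
continuity, and has a unique $T_1$ second countable clone topology.
\end{theorem}

\begin{proof}
Let $\mathscr C$ be one of these clones, on $X$. For each $m$ there is an
isomorphism $e:X^m\to X$ of sets, spaces, or Boolean algebras, as appropriate.
Then $e\in\mathscr C^{(m)}$, and the coordinates $e_1,\dots,e_m$ of $e^{-1}$ lie
in $\mathscr C^{(1)}$. The maps
\[
f\mapsto f'=(e_1,\dots,e_m)\circ f\qquad\text{and}\qquad g\mapsto e\circ g
\]
are mutually inverse bijections between $\mathscr C^{(m)}$ and
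$\mathscr C^{(1)}$, and they are continuous in every clone topology. So a clone
topology is determined by its restriction to $\mathscr C^{(1)}$. A clone
homomorphism $\phi$ satisfies $(f)\phi=(e)\phi\circ(f')\phi$, so it is
continuous as soon as it is continuous on $\mathscr C^{(1)}$. Now apply
Theorem~\ref{full}, Theorem~\ref{cx}, or Corollary~\ref{bool}.
\end{proof}

\subsection{The Horn clone}

For non-empty $I\subseteq\{1,\dots,m\}$, let $\mathscr H_{m,I}$ consist of those
$f:\N^m\to\N$ that take the same value at two tuples exactly when the tuples
agree on $I$. The \emph{Horn clone} $\mathscr H_\N$ is the union of these
\emph{pieces}. Its natural topology is generated by the pointwise topology, the
sets $\{f:j\notin\im f\}$, and the fibres of $f\mapsto|\N\setminus\im f|$.

Each piece is open, since $I$ can be read from the values of $f$ at the zero
tuple and the unit tuples. Fix a surjection $e$ in each piece. Every $f$ in that
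piece equals $ef'$ for a unique $f'\in\Inj(\N)$, and $\im f'=\im f$. Thus
$f\mapsto f'$ is a homeomorphism from each piece onto $\Inj(\N)$.

\begin{theorem}\label{horn}
The natural topology on $\mathscr H_\N$ is a clone topology with automatic
continuity.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_m$, all of the same arity, and $g\in\mathscr H_{m,I}$ range
over fixed pieces, with chosen surjections $e_1,\dots,e_m$ and $e$. The map $e$
is the projection to $\N^I$ followed by a bijection $\beta:\N^I\to\N$. Put
$h=(e_1,\dots,e_m)\circ e$. Then
\[
(f_1,\dots,f_m)\circ g=h\cdot\beta^{-1}\Bigl(\prod_{i\in I}f_i'\Bigr)\beta\cdot g',
\]
which lies in the same piece as $h$. So composition is continuous provided that
the Cartesian product map $\Inj(\N)^I\to\Inj(\N^I)$ is. This is trivial for
$|I|=1$. For $|I|\ge2$, each value of the product, and whether a given tuple
lies in its image, is locally constant. So is its defect, which is $0$ if every
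factor has defect $0$ and is infinite otherwise.

A clone homomorphism $\phi$ satisfies $(f)\phi=(e)\phi\circ(f')\phi$ on each
piece. So automatic continuity follows from Theorem~\ref{inv}(iii).
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Zariski and Markov topologies, and further Polish topologies}
\label{rest}

This section is not needed for Theorem~\ref{main}. It supplies the remaining
entries in the tables of~\cite{E6}, largely by abridging the arguments given
there.

The \emph{Fr\'echet--Markov} and \emph{Hausdorff--Markov} topologies of a
semigroup are the intersections of all its $T_1$, respectively Hausdorff,
semigroup topologies. The \emph{Zariski} topology is generated by the sets
$\{s:(s)v\ne(s)w\}$, where $v$ and $w$ are products of constants and copies of
the variable. Directly from the definitions, all three are $T_1$,
semitopological, and contained in every Hausdorff semigroup topology. So if the
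least $T_1$ semitopological topology is a Hausdorff semigroup topology, then it
equals all three.

\begin{prop}\label{zariski}
The following hold:
\begin{enumerate}[\rm (i)]
\item on $\N^\N$ and $P_\N$, the least $T_1$ semitopological topology and the
three topologies above all equal the natural topology;
\item on $B_\N$, these four topologies all equal the one generated by the sets
$U_{i,j}$ and $V_{Y,Z}=\{f:(Y)f\subseteq Z\}$, for $Y,Z\subseteq\N$;
\item on $I_\N$, the least $T_1$ semitopological topology is generated by the
sets $U_{i,j}$ and their complements;
\item if $\mathcal I_2$ is the topology that $I_\N$ inherits from $P_\N$, and
$\mathcal I_3$ is its image under inversion, then both Markov topologies of
$I_\N$ equal $\mathcal I_2\cap\mathcal I_3$;
\item on $\Inj(\N)$, the Zariski and Hausdorff--Markov topologies equal the
pointwise topology.
\end{enumerate}
\end{prop}

\begin{proof}
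\pt{i} This follows from Theorem~\ref{full}(ii).

\pt{ii} Put $Z'=\N\setminus Z$. The map $f\mapsto(Y\times Y)f(Z'\times Z')$
takes at most two values, and the preimage of $\varnothing$ is $V_{Y,Z}$. So
$V_{Y,Z}$ is clopen in every $T_1$ semitopological topology, and so is
$U_{i,j}$, the complement of $V_{\{i\},\N\setminus\{j\}}$. These sets generate a
Hausdorff topology. It is a semigroup topology because
$U_{i,k}U_{k,j}\subseteq U_{i,j}$ and $V_{Y,(Y)f}V_{(Y)f,Z}\subseteq V_{Y,Z}$.

\pt{iii} The stated topology is Hausdorff. It is semitopological, since the
preimage of $U_{i,j}$ under a translation is empty or of the same form. It is
least because $f\mapsto1_if1_j$ is two-valued.

\pt{iv} Both $\mathcal I_2$ and $\mathcal I_3$ are Hausdorff semigroup
topologies, so it suffices to show that every $T_1$ semigroup topology contains
one of them. By (iii), there is an open set $V\ni\varnothing$ with
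$VV\cap U_{0,0}=\varnothing$. The sets $A=\{j:V\cap U_{0,j}\ne\varnothing\}$ and
$\{j:V\cap U_{j,0}\ne\varnothing\}$ are then disjoint. By symmetry, assume that
$\N\setminus A$ is infinite, and choose $p\in\Sym(\N)$ with
$A\cap(A)p=\varnothing$. The open set $V\cap Vp$ contains $\varnothing$, and
none of its elements is defined at $0$. Its preimage under
$f\mapsto\{(0,i)\}f$ is $\{f:i\notin\dom f\}$. So the topology contains
$\mathcal I_2$.

\pt{v} Choose $a,b\in\Inj(\N)$ that differ exactly at $j$, and
$c,d\in\Inj(\N)$ with $\im c\cap\im d=\{i\}$. Then $(i)f=j$ if and only if
$cfa\ne cfb$ and $dfa\ne dfb$. So the Zariski topology contains the pointwise
topology, which is a Hausdorff semigroup topology.
\end{proof}

Let $\Surj(\N)$ denote the monoid of surjective maps $\N\to\N$.

\begin{prop}
There are at least three Polish semigroup topologies on $I_\N$, infinitely many
on each of $\Inj(\N)$ and $\Surj(\N)$, and infinitely many Polish clone
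topologies on $\mathscr H_\N$.
\end{prop}

\begin{proof}
Since $I_\N$ is closed in $P_\N$, both $\mathcal I_2$ and $\mathcal I_3$ are
Polish, as is the natural topology. The sequence $\{(n,0)\}$ tends to
$\varnothing$ only in the first of these three, and $\{(0,n)\}$ only in the
second.

Start with the Polish topology that $\Inj(\N)$ inherits as a closed subset of
$I_\N$, and the one that $\Surj(\N)$ inherits as a $G_\delta$ subset of $\N^\N$.
On $\Surj(\N)$, put $\delta(f)=\sum_j(|(j)f^{-1}|-1)$. In both monoids, $\delta$
is a homomorphism onto $(\N\cup\{\infty\},+)$, the set $\{\delta\ge r\}$ is open
for finite $r$, and $\{\delta=\infty\}$ is dense. For $1\le r\le\infty$, let
$\T_r$ be obtained by declaring the fibres of $\min(\delta,r)$ open. This is a
semigroup topology. It is Polish, being a countable sum of $G_\delta$ subspaces
of a Polish space. For finite $r$, the set $\{\delta=r\}$ belongs to $\T_{r+1}$
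but, by density, not to $\T_r$. So these topologies form a strictly increasing
chain.

Finally, give each piece of $\mathscr H_\N$ a copy of $\T_r$ by means of
$f\mapsto f'$. The first paragraph of the proof of Theorem~\ref{horn}, with
$\min(\delta,r)$ in place of the defect, shows that the sum is a clone topology.
\end{proof}

For the full transformation monoid, \cite[Theorem~5.4]{E6} also contains
statements about an arbitrary infinite set $X$. The proofs of
Theorem~\ref{full}(ii) and Proposition~\ref{zariski}(i) apply to $X^X$
unchanged, and the next proposition gives the rest. Its first part is
property~\textbf{X} for $X^X$ with respect to $\Sym(X)$.

\begin{prop}
Let $X$ be infinite, and give $X^X$ the pointwise topology.
\begin{enumerate}[\rm (i)]
\item Each $s\in X^X$ can be written as $a\hat sb$, with $a,b\in X^X$ and
$\hat s\in\Sym(X)$, so that $a(N\cap\Sym(X))b$ is a neighbourhood of $s$
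whenever $N$ is a neighbourhood of $\hat s$.
\item No other $T_1$ semitopological topology on $X^X$ induces the pointwise
topology on $\Sym(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Make $X$ an abelian group, and identify $X\times X$ with $X$. Define
$(p,q)\hat f=(p,q+(p)f)$, $(p)a=(p,0)$, and $(p,q)b=q$. Then $f\mapsto\hat f$ is
a continuous map into $\Sym(X)$, and $f=a\hat fb$. Hence $a(N\cap\Sym(X))b$
contains $\{f:\hat f\in N\}$, which proves (i). If $\T$ is a topology as in
(ii), then the identity map $f\mapsto a\hat fb$ is continuous from the pointwise
topology to $\T$. The reverse inclusion is Theorem~\ref{full}(ii) for $X^X$.
\end{proof}

\end{document}
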